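\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\con}{\mathsf{con}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\var}{\operatorname{\mathsf{var}}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize m}}}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bZ}{\mathbf Z}

\title{The finite basis problem for the monoids of $n\times n$ tropical matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
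\maketitle

\begin{abstract}
Let $M_n(\T)$ be the monoid of all $n\times n$ tropical matrices. We prove that if a semigroup satisfies the identities of $M_n(\T)$ for some $n$, and every Zimin word is an isoterm for it, then it has no identity basis in finitely many variables. The same holds throughout the Mal'cev product of the variety of $M_n(\T)$ with any locally finite variety.

Consequently, every variety lying between those of the bicyclic monoid and of $M_n(\T)$ is nonfinitely based. In particular, $M_n(\T)$, its submonoid $U_n(\T)$ of upper triangular matrices and the plactic monoid of rank $n$ are nonfinitely based for every $n\ge2$.
\end{abstract}

\section{Introduction}

Matrices over the tropical semiring $\T$ describe optimal paths in weighted graphs. They also give faithful representations of monoids such as the bicyclic monoid $\mathfrak B$ \cite{IM} and the plactic monoids of finite rank \cite{JK}. Unlike matrices over an infinite field, they obey nontrivial multiplicative laws.

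Izhakian and Margolis \cite{IM} showed that the monoid $U_2(\T)$ of upper triangular $2\times2$ matrices satisfies the identity found by Adjan \cite{Adj} for $\mathfrak B$. Izhakian \cite{Izh} and Okni\'nski \cite{Okn} constructed identities of $U_n(\T)$ for all $n$. For the full matrix monoid $M_n(\T)$, identities were found in \cite{IM} for $n=2$, by Shitov \cite{Shi} for $n=3$, and by Izhakian and Merlet \cite{IMer} for all $n$.

A semigroup is \emph{finitely based} if finitely many of its identities imply all the others. It has \emph{infinite axiomatic rank} if no set of its identities in a bounded number of variables does so; such a semigroup is \emph{nonfinitely based}. Shneerson \cite{Shn} proved that $\mathfrak B$ has infinite axiomatic rank (see also Pastijn \cite{Pas}). Chen, Hu, Luo and O.~Sapir \cite{CHLS} proved that a monoid is nonfinitely based if its variety contains $\mathfrak B$ and it satisfies a certain series of identities of Adjan type. This applies to $U_2(\T)$, which was later shown to have the same identities as $\mathfrak B$ \cite{DJK}. Han, Zhang and Luo \cite{HZL} proved that $U_3(\T)$ is nonfinitely based.

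The case of $U_n(\T)$ with $n\ge4$ is Problem~2.7 in the recent paper of Hu, Luo and Volkov \cite{HLV}, whose table of known results has no entry for $M_n(\T)$. Johnson and Malheiro \cite[Question~7.3]{JM} ask the same question for the grammic monoids. Jiao and Yue \cite{JY} have treated max-plus matrices as semirings, but the absence of a finite basis does not in general pass from a semiring to its multiplicative reduct.

A general source of nonfinitely based semigroups is the theorem of M.~Sapir \cite{Sap}: a locally finite variety is nonfinitely based if all Zimin words are isoterms for it. Auinger, Chen, Hu, Luo and Volkov \cite{ACHLV} extended it to the subvarieties of $\var(\mathbf{Com}\malcev\mathbf W)$, where $\mathbf{Com}$ is the variety of commutative semigroups and $\mathbf W$ is locally finite. Now $\mathbf{Com}$ is the first member of the chain of varieties $\mathbf T_n=\var M_n(\T)$. Our main result (Theorem~\ref{thm:main}) covers the whole chain:

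\medskip
$\bullet$ \emph{Let $n\ge1$ and let $\mathbf W$ be a locally finite variety. If all Zimin words are isoterms for a semigroup $S\in\var(\mathbf T_n\malcev\mathbf W)$, then $S$ has infinite axiomatic rank.}
\medskip

This settles the finite basis problem for $U_n(\T)$, $M_n(\T)$ and the plactic and grammic monoids for every $n$. The matrix monoids are also treated with their natural involutions. By a separate short argument we strengthen the main theorem of \cite{CHLS} in its original form: its series of identities may be replaced by any series from a much wider class (Theorem~\ref{thm:bic}).

In Section~\ref{sec:cond} we describe substitutions whose images of linear words cannot be changed by identities in few variables. They are modelled on the substitution used in \cite{Sap}, and their analysis uses the technique of deleting letters due to Zimin \cite{Zim} and to Bean, Ehrenfeucht and McNulty \cite{BEM}. In Section~\ref{sec:id} we show that some of these images are not isoterms for $M_n(\T)$. Induction on $n$ by factoring a matrix through a smaller dimension is an idea of Shitov \cite{Shi}, completed in \cite{IMer} by a study of high powers of a matrix. Our words contain no squares, so powers are unavailable. We replace them by a dichotomy valid for arbitrary long products (Lemma~\ref{lem:dich}).

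\section{Preliminaries}

We refer to \cite{BS} for the basic facts about varieties.

\subsection{Tropical matrices}

The semiring $\T$ is the set $\R\cup\{-\infty\}$ with sum $a\oplus b=\max\{a,b\}$ and product $a+b$. Its subsemiring $\mathbb Z\cup\{-\infty\}$ is denoted by $\overline{\mathbb Z}$. Let $M_n(\R)$ be the subsemigroup of $M_n(\T)$ formed by the matrices with real entries. The operations are continuous on $[-\infty,\infty)$, so $M_n(\R)$ and $M_n(\T)$ satisfy the same identities. The matrices with exactly one real entry in each row and each column form a group $G_n$, in which all $n!$-th powers are diagonal.

Let $\psi$ assign a matrix from $M_n(\R)$ to each letter, and let $\bw=a_1\cdots a_L$ be a word. A \emph{path} along $\bw$ is a sequence $T(0),\dots,T(L)$ of \emph{states} from $\{1,\dots,n\}$. It is in state $T(i)$ at \emph{time} $i$, and its $i$-th \emph{step} leads from $T(i-1)$ to $T(i)$. Its \emph{weight} is $\sum_i\psi(a_i)_{T(i-1),T(i)}$. Thus $\psi(\bw)_{pq}$ is the greatest weight of a path from $p$ to $q$.

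For each letter $a$ fix a permutation $\pi_a$ that maximizes $\sum_p\psi(a)_{p,\pi_a(p)}$. The $i$-th step of $T$ is a \emph{jump} if $T(i)\ne\pi_{a_i}(T(i-1))$. Let $\psi_s(\bw)$ be the matrix whose $(p,q)$ entry is the greatest weight of a path from $p$ to $q$ with at most $s$ jumps, or $-\infty$ if there is no such path. Then $\psi_0$ is a homomorphism into $G_n$, and
\begin{equation}\label{eq:split}
\psi_s(\bw_1\cdots\bw_m)=\bigoplus_{s_1+\dots+s_m=s}\psi_{s_1}(\bw_1)\cdots\psi_{s_m}(\bw_m).
\end{equation}

\subsection{Semigroup identities}

Words are written in boldface. They are taken over a countably infinite set of letters (variables), which we rename freely. We write $|\bw|$ for the length of $\bw$, $\con(\bw)$ for its set of letters, $\occ(x,\bw)$ for the number of occurrences of $x$, and $\bw_D$ for the result of deleting all letters of a set $D$. A word is \emph{linear} if no letter occurs in it twice. A \emph{substitution} is a homomorphism sending letters to nonempty words.

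A word $\bw$ is an \emph{isoterm} for a semigroup $S$ if $S\vDash\bw\approx\bw'$ implies $\bw'=\bw$. Nonempty factors of isoterms are isoterms. The \emph{Zimin words} are $\bZ_1=z_1$ and $\bZ_{m+1}=\bZ_mz_{m+1}\bZ_m$.

An identity $\bw\approx\bw'$ follows from a set $\Sigma$ of identities exactly when $\bw$ can be turned into $\bw'$ by a sequence of \emph{elementary steps}
\[
\bp\,\theta(\bu)\,\bq\ \longrightarrow\ \bp\,\theta(\bv)\,\bq .
\]
Here $\theta$ is a substitution, $\bp$ and $\bq$ may be empty, and $\bu\approx\bv$ or $\bv\approx\bu$ belongs to $\Sigma$.

The semigroup variety generated by a semigroup or a class is denoted by $\var$. For varieties $\mathbf V$ and $\mathbf W$, the \emph{Mal'cev product} $\mathbf V\malcev\mathbf W$ consists of the semigroups that have a homomorphism to a member of $\mathbf W$ under which every nonempty preimage of an idempotent lies in $\mathbf V$. It contains both $\mathbf V$ and $\mathbf W$.

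\section{A sufficient condition for infinite axiomatic rank}\label{sec:cond}

Call a nonempty word $\bu$ \emph{unavoidable} if $\varphi(\bu)$ is a factor of a Zimin word for some substitution $\varphi$. Write $\bu\rhd\bv$ if $\varphi(\bv)=\varphi(\bu)$ for every such $\varphi$. If all Zimin words are isoterms for $S$, then $\bu\rhd\bv$ for every identity $\bu\approx\bv$ of $S$. If $\bu$ is unavoidable and $\bu\rhd\bv$, then $\bv$ is nonempty and $\con(\bv)\subseteq\con(\bu)$, because $\varphi$ may send any letter outside $\con(\bu)$ to a word longer than $\varphi(\bu)$.

A \emph{labelling} of $\bu$ is a pair of maps $s,t$ from $\con(\bu)$ to some set such that $t(x)=s(y)$ whenever $xy$ is a factor of $\bu$.

\begin{lem}\label{lem:del}
Let $(s,t)$ be a labelling of $\bu$ by integers. Let $D$ be a proper subset of $\con(\bu)$ such that $s(x)<t(x)$ for all $x\in D$.

{\rm(i)} If $\bu_D$ is unavoidable, then so is $\bu$.

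{\rm(ii)} If $\bu\rhd\bv$, then $\bu_D\rhd\bv_D$.
\end{lem}

\begin{proof}
We may assume that the labels lie in $\{0,\dots,h\}$, where $h\ge1$. Put $\ell=|\bZ_h|\ge h$. For $0\le i\le j\le\ell$ let $[i,j]$ be the factor of $\bZ_h$ in positions $i+1,\dots,j$. Note that $\bZ_{m+h}=\bZ_hy_1\bZ_h\cdots y_r\bZ_h$, where $y_1\cdots y_r$ is $\bZ_m$ with all indices raised by $h$.

Suppose that $\varphi(\bu_D)$ is a factor of $\bZ_m$. For $x\in D$ put $\hat\varphi(x)=[s(x),t(x)]$, which is nonempty. For $x\in\con(\bu)\setminus D$ put
\[
\hat\varphi(x)=[s(x),\ell]\;y_1\bZ_hy_2\cdots\bZ_hy_r\;[0,t(x)],
\]
where now $y_1\cdots y_r$ is $\varphi(x)$ with all indices raised by $h$. Since $(s,t)$ is a labelling, the part of $\hat\varphi(\bu)$ between two consecutive letters of index greater than $h$ is exactly $\bZ_h$. The parts before the first and after the last such letter are a suffix and a prefix of $\bZ_h$. Hence $\hat\varphi(\bu)$ is a factor of $\bZ_{m+h}$, which proves (i).

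If $\bu\rhd\bv$, then $\con(\bv)\subseteq\con(\bu)$ and $\hat\varphi(\bv)=\hat\varphi(\bu)$. Deleting $z_1,\dots,z_h$ gives $\varphi(\bv_D)=\varphi(\bu_D)$, which proves (ii).
\end{proof}

\begin{lem}\label{lem:lab}
Let $\bu$ be unavoidable and $\bu\rhd\bv$. Then every labelling $(s,t)$ of $\bu$ is a labelling of $\bv$. Moreover, the first letters of $\bu$ and $\bv$ have the same $s$-label, and their last letters have the same $t$-label.
\end{lem}

\begin{proof}
By composing $s$ and $t$ with the indicator function of each label in turn, we may assume that the labels are $0$ and $1$. Construct $\hat\varphi$ as above with $h=1$ and $D=\emptyset$. The word $\hat\varphi(x)$ begins with $z_1$ if and only if $s(x)=0$, and ends with $z_1$ if and only if $t(x)=1$. In $\hat\varphi(\bv)=\hat\varphi(\bu)$ the letter $z_1$ alternates with the other letters. All the claims follow.
\end{proof}

A linear word $\bu=x_1\cdots x_m$ is unavoidable and has the labelling $s(x_i)=i-1$, $t(x_i)=i$. Thus Lemma~\ref{lem:lab} gives
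\begin{equation}\label{eq:lin}
\text{if $\bu$ is linear and $\bu\rhd\bv$, then $\bv=\bu$.}
\end{equation}

\begin{defn}
Let $k\ge1$. A word $\bw$ is \emph{$k$-rigid} if $\theta(\bv)=\theta(\bu)$ whenever $\bu\rhd\bv$, $|\con(\bu)|\le k$, and $\theta$ is a substitution such that $\theta(\bu)$ is a factor of $\bw$.
\end{defn}

By \eqref{eq:lin}, linear words are $k$-rigid. If $|\con(\bu)|\le k$ and $\theta(\bu)$ is a factor of a $k$-rigid word, then $\bu$ is unavoidable, since otherwise $\bu\rhd\bu\bu$ would hold vacuously. In particular, $k$-rigid words are square-free.

\begin{defn}
A substitution $\kappa$ on a finite alphabet $\A$ is a \emph{$k$-code} if:

(a) the words $\kappa(a)$, $a\in\A$, have a common length $N$;

(b) each letter of these words occurs in only one of the positions $1,\dots,N$, called its \emph{column};

(c) there are $2k+1$ disjoint intervals of columns such that the restriction of $\kappa(a)$ to any one of them determines $a$.

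\noindent A composition of one or more $k$-codes is called \emph{$k$-admissible}.
\end{defn}

For example, $a\mapsto(a,1)(a,2)\cdots(a,N)$ is a $k$-code if $N\ge2k+1$. A $k$-admissible substitution sends all letters to words of the same length and is injective on words. Its restriction to a subalphabet is again $k$-admissible.

\begin{lem}\label{lem:code}
If $\kappa$ is a $k$-code on $\A$ and $\bw\in\A^+$ is $k$-rigid, then $\kappa(\bw)$ is $k$-rigid.
\end{lem}

\begin{proof}
Let $\bu\rhd\bv$ and $|\con(\bu)|\le k$, and let $\theta(\bu)$ be a factor of $\kappa(\bw)$. The letters of $\kappa(\bw)$ run through the columns cyclically. The words $\theta(x)$, $x\in\con(\bu)$, have at most $2k$ first and last letters. So one of the intervals in (c), say $I$, contains the column of none of these letters. Call the restriction of $\kappa(a)$ to $I$ a \emph{window} with \emph{value} $a$. In any product of the words $\theta(x)$, every letter with column in $I$ belongs to a window lying inside a single $\theta(x)$.

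\medskip
\textbf{Step 1: the windows.} Let $\theta'(x)$ be the sequence of values of the windows in $\theta(x)$. Let $D$ be the set of $x\in\con(\bu)$ for which $\theta'(x)$ is empty. Number the columns outside $I$ by $1,2,\dots$ in cyclic order, starting just after $I$. Let $s(x)+1$ and $t(x)$ be the numbers of the first and the last column of $\theta(x)$. Then $(s,t)$ is a labelling of $\bu$, and $s(x)<t(x)$ for $x\in D$. If $D=\con(\bu)$, then $\bu$ is linear and \eqref{eq:lin} finishes the proof. So assume that $D\ne\con(\bu)$.

The word $\theta'(\bu_D)$ is a factor of $\bw$, so $\bu_D$ is unavoidable. By Lemma~\ref{lem:del}, $\bu$ is unavoidable and $\bu_D\rhd\bv_D$. Hence $\con(\bv)\subseteq\con(\bu)$, and the rigidity of $\bw$ gives $\theta'(\bv_D)=\theta'(\bu_D)$. By Lemma~\ref{lem:lab}, the word $\theta(\bv)$ runs through the columns cyclically, and it starts and ends in the same columns as $\theta(\bu)$. The two words have the same sequence of windows. Therefore they have the same length and the same column at each position, and they agree in the columns of $I$.

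\medskip
\textbf{Step 2: a column $j$ to the right of $I$.} Let $f(a)$ be the $j$-th letter of $\kappa(a)$. Form $\theta''(x)$ from $\theta(x)$ by replacing each window by its value, keeping the letters of column $j$ and erasing all other letters. We regard values as symbols distinct from the letters of column $j$. If $\bw=a_1a_2\cdots$, then $\theta''(\bu)$ is a factor of $a_1f(a_1)a_2f(a_2)\cdots$. Let $E\subseteq D$ be the set of $x\in\con(\bu)$ for which $\theta''(x)$ is empty. Lemma~\ref{lem:del}(ii) gives $\bu_E\rhd\bv_E$. The word $\bu_E$ has the labelling
\begin{align*}
s''(x)&=\begin{cases}b&\text{if $\theta''(x)$ begins with a letter $b$ of column $j$,}\\ *&\text{if $\theta''(x)$ begins with a value,}\end{cases}\\
t''(x)&=\begin{cases}f(a)&\text{if $\theta''(x)$ ends with a value $a$,}\\ *&\text{if $\theta''(x)$ ends with a letter of column $j$.}\end{cases}
\end{align*}
Replacing $*$ by $1$ and all other labels by $0$ gives an integer labelling of $\bu_E$. For $x\in D\setminus E$ the word $\theta''(x)$ is a single letter of column $j$, so $x$ receives the labels $0<1$. Since $\bu_D$ is unavoidable, Lemma~\ref{lem:del}(i) shows that $\bu_E$ is unavoidable.

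Now apply Lemma~\ref{lem:lab} to $\bu_E\rhd\bv_E$ and $(s'',t'')$. In $\theta''(\bv)$, every value $a$ that is not the last symbol is followed by $f(a)$. Also, if $\theta''(\bu)$ begins with a letter of column $j$, then $\theta''(\bv)$ begins with the same letter. By Step~1 these two words have the same length and the same values in the same places. Hence they are equal, and $\theta(\bu)$ and $\theta(\bv)$ agree in column $j$.

A column to the left of $I$ is treated by the mirror image of this argument, with the last letters in place of the first ones. Thus $\theta(\bv)=\theta(\bu)$.
\end{proof}

\begin{thm}\label{thm:suff}
Let $S$ be a semigroup such that

{\rm(i)} all Zimin words are isoterms for $S$;

{\rm(ii)} for every $k$ there are a linear word $\bw$, a word $\bw'\ne\bw$ and a $k$-admissible substitution $\sigma$ with $S\vDash\sigma(\bw)\approx\sigma(\bw')$.

\noindent Then $S$ has infinite axiomatic rank.
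\end{thm}

\begin{proof}
By Lemma~\ref{lem:code}, the word $\sigma(\bw)$ is $k$-rigid. By (i), no elementary step using an identity of $S$ in at most $k$ variables changes it. Since $\sigma(\bw')\ne\sigma(\bw)$, these identities do not imply $\sigma(\bw)\approx\sigma(\bw')$.
\end{proof}

\section{Some identities of the monoid $M_n(\T)$}\label{sec:id}

We now verify condition (ii) for $M_n(\T)$. Throughout this section $k$ is fixed, and ``admissible'' means ``$k$-admissible''. Put $d=4k+2$ and fix an alphabet $\A_0$ with $2d^2$ letters. For a finite set $F$, the substitution
\begin{equation}\label{eq:pair}
(\alpha,\beta)\longmapsto(\alpha,1)(\beta,2)(\alpha,3)(\beta,4)\cdots(\alpha,d-1)(\beta,d)
\end{equation}
is a $k$-code on $F\times F$, with images over an alphabet of $d|F|$ letters.

\begin{lem}\label{lem:pig}
Let $\eta$ be a homomorphism from $\A_0^+$ to a semigroup $K$. Suppose that the number of values of $\eta$ on the words of length $L$ is bounded by a polynomial in $L$. Then for every finite alphabet $\A$ and every $e\ge1$ there are an admissible $\sigma\colon\A\to\A_0^+$ and $g\in K$ such that $\eta\sigma(a)=g^e$ for all $a\in\A$.
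\end{lem}

\begin{proof}
For $|F|=d\,2^{2^r}$, the code \eqref{eq:pair} leads from an alphabet of $d^2\,2^{2^{r+1}}$ letters to one of $d^2\,2^{2^r}$ letters. Composing such codes, we get for each $r\ge1$ an admissible substitution that sends $d^2\,2^{2^r}$ letters to words of length $d^r$ over $\A_0$. On these words $\eta$ takes only $2^{O(r)}$ values. So, for large $r$, any prescribed number of them have a common value $g_0$.

Put $N=(2k+1)e$. By the above, there is an admissible $\rho$ on $\A\times\{1,\dots,N\}$ such that $\eta\rho$ has the same value $g_0$ on all letters. Take $\sigma(a)=\rho\bigl((a,1)\cdots(a,N)\bigr)$ and $g=g_0^{2k+1}$.
\end{proof}

Let $\tau$ be an admissible substitution on $\A$. Call a letter \emph{active} if it occurs in some $\tau(a)$ at a position where the words $\tau(a')$, $a'\in\A$, do not all agree.

\begin{lem}\label{lem:pad}
For every finite alphabet $\A$ and every $m\ge1$ there is an admissible $\tau$ on $\A$ of the form $\tau(a)=\bp_1\cdots\bp_m\mathbf r_a\bq$, where each of the nonempty words $\bp_1,\dots,\bp_m,\bq$ is independent of $a$ and contains all active letters. All the words $\tau(a)$ contain the same letters, and the first and the last position of each letter do not depend on $a$.
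\end{lem}

\begin{proof}
Let $\mathbf c$ be the product of all letters of $\A$ in a fixed order, and write $\mathbf c^ma^{2k+1}\mathbf c=c_1\cdots c_N$. Then $a\mapsto(1,c_1)\cdots(N,c_N)$ is a $k$-code. Let $\tau$ be this code followed by \eqref{eq:pair}, where $F$ is the disjoint union of $\{1,\dots,N\}$ and $\A$. Let $\bp_1,\dots,\bp_m,\bq$ be the parts of $\tau(a)$ that come from the copies of $\mathbf c$. Every active letter has the form $(c,i)$ with $c\in\A$ and $i$ even, so it occurs in each of these parts.

Thus an active letter occurs first in $\bp_1$ and last in $\bq$. Any other letter occupies the same positions in all the words $\tau(a)$.
\end{proof}

The next lemma uses the fact that a weight which is affine in a position is greatest at an extreme position. This idea underlies the known identities of triangular matrices \cite{Izh,Okn,DJK}.

\begin{lem}\label{lem:jump}
Let $n\ge1$ and $s\ge0$. For every finite alphabet $\A$ there is an admissible $\sigma$ on $\A$ with the following property. For every assignment $\psi$ into $M_n(\R)$, the matrices $\psi_0(\sigma(a)),\dots,\psi_s(\sigma(a))$ do not depend on $a\in\A$, and $\psi_0(\sigma(a))$ is diagonal.
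\end{lem}

\begin{proof}
We use induction on $s$, for all alphabets at once.

Let $s=0$. For $\bw\in\A_0^+$ let $\eta(\bw)$ be the family of the values of $\bw$ under all maps $\A_0\to G_n$. Then $\eta$ is a homomorphism into a direct power of $G_n$. Given permutations of the states for the letters of $\A_0$ and an initial state, follow these permutations along $\bw$. Record the final state and the number of times each letter is read in each state. These records, for the finitely many choices of permutations and initial state, determine $\eta(\bw)$. Each count is at most $|\bw|$, so Lemma~\ref{lem:pig} applies. Taking $e=n!$ gives the required $\sigma$, because $\psi_0$ is a homomorphism into $G_n$.

Now assume the claim for $s$. Take $\tau$ on $\A$ from Lemma~\ref{lem:pad} with $m=1$. Let $\sigma$ be given by the induction hypothesis for the alphabet of the words $\tau(a)$. We show that $\sigma\tau$ works for $s+1$.

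Fix $\psi$, let $\Delta$ be the common diagonal matrix $\psi_0(\sigma(b))$, and write $\tau(a)=b_1\cdots b_N$. Then $\psi_0(\sigma\tau(a))=\Delta^N$ is diagonal. For $r\le s+1$, expand $\psi_r(\sigma(b_1)\cdots\sigma(b_N))$ by \eqref{eq:split}. The terms in which all $s_i\le s$ do not depend on $a$. Other terms appear only for $r=s+1$, and they are $\Delta^{i-1}\psi_{s+1}(\sigma(b_i))\Delta^{N-i}$ for $1\le i\le N$. The $(p,q)$ entry of such a term is
\[
(i-1)\Delta_{pp}+\psi_{s+1}(\sigma(b_i))_{pq}+(N-i)\Delta_{qq}.
\]
On the positions $i$ with a given letter $b_i=b$, this is an affine function of $i$ or is identically $-\infty$. So its maximum is attained at the first or the last position of $b$. These positions do not depend on $a$.
\end{proof}

The following lemma replaces the results of \cite{IMer} on the ranks of powers.

\begin{lem}\label{lem:dich}
Let $n\ge2$ and $m=n^4(n!)^2$. Let $\psi$ be an assignment into $M_n(\R)$, and let $\bw=\bw_1\cdots\bw_m$ with all $\bw_i$ nonempty. Then at least one of the following holds:

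{\rm(i)} $\psi(\bw)=GH$ for an $n\times(n-1)$ matrix $G$ and an $(n-1)\times n$ matrix $H$;

{\rm(ii)} for some $i$, every nonempty factor $\mathbf y$ of $\bw_i$ satisfies $\psi(\mathbf y)=\psi_{n-1}(\mathbf y)$.
\end{lem}

\begin{proof}
Among the paths of greatest weight along a given word with given endpoints, call the lexicographically least one \emph{best}. Every segment of a best path is best. Hence two best paths that agree at two times agree at all times in between. In other words, the times at which they agree form an interval, possibly empty.

Write $\bw=a_1\cdots a_L$ and consider the $n^2$ best paths along $\bw$. Suppose that all of them miss some state $r$ at some time $t$. Then $0<t<L$. Delete column $r$ from $\psi(a_1\cdots a_t)$ and row $r$ from $\psi(a_{t+1}\cdots a_L)$. The resulting matrices $G$ and $H$ satisfy (i). So assume that at every time every state is visited.

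Call step $t$ \emph{critical} if two of the $n^2$ paths agree at exactly one of the times $t-1$ and $t$. There are at most $2\binom{n^2}{2}<n^4$ critical steps. Hence some product $\bw'$ of $(n!)^2$ consecutive words $\bw_i$ contains no critical step. Choose $n$ of the paths that are in distinct states at the start of $\bw'$. Their restrictions $T_1,\dots,T_n$ to $\bw'$ are best paths, and they occupy $n$ distinct states at every time. We call them \emph{tracks}. For each step $t$ of $\bw'$ define a permutation $\delta_t$ by
\[
\pi_{a_t}(T_p(t-1))=T_{\delta_t(p)}(t)\qquad(1\le p\le n).
\]

We claim that each permutation $\delta\ne\mathrm{id}$ equals $\delta_t$ for fewer than $n!$ steps $t$. Otherwise mark $n!$ such steps. Let $T'_p$ be the path along $\bw'$ that starts on $T_p$, follows $\pi_{a_t}$ at each marked step $t$, and stays on its current track at all other steps. Since $\delta^{n!}=\mathrm{id}$, the paths $T'_p$ and $T_p$ have the same endpoints. The $n$ new paths occupy distinct states at every time. At an unmarked step their total weight is that of the tracks. At a marked step it is at least that of the tracks, by the choice of $\pi_{a_t}$. No $T'_p$ is heavier than $T_p$, so each $T'_p$ has the same weight as $T_p$.

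Let $t$ be the first marked step. The states $T'_p(t)$ are a nontrivial rearrangement of the states $T_p(t)$, so $T'_p(t)<T_p(t)$ for some $p$. As $T'_p$ and $T_p$ agree before time $t$, this contradicts the fact that $T_p$ is best. The claim follows.

Thus $\delta_t\ne\mathrm{id}$ for fewer than $(n!)^2$ steps of $\bw'$. So $\delta_t=\mathrm{id}$ throughout one of the words $\bw_i$; that is, the tracks have no jumps along $\bw_i$. Let $R$ be a best path along a factor $\mathbf y$ of $\bw_i$. At each time $R$ is on exactly one track, and it jumps exactly when it changes track. It meets each track in an interval of times, so it has at most $n-1$ jumps. This proves (ii).
\end{proof}

\begin{prop}\label{prop:step}
Let $n\ge2$. For every finite alphabet $\A$ there is an admissible $\zeta$ on $\A$ such that, for all $\bu,\bv,\bw\in\A^+$ with $|\bu|=|\bv|$,
\[
M_{n-1}(\T)\vDash\bu\approx\bv\quad\Longrightarrow\quad M_n(\T)\vDash\zeta(\bu\bw)\approx\zeta(\bv\bw).
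\]
\end{prop}

\begin{proof}
Take $\tau$ from Lemma~\ref{lem:pad} with $m=n^4(n!)^2$. Take $\sigma$ from Lemma~\ref{lem:jump} with $s=n-1$, for the alphabet of the words $\tau(a)$. Put $\zeta=\sigma\tau$. Then $\zeta(a)=\bp\,\mathbf y_a$, where $\bp=\sigma(\bp_1)\cdots\sigma(\bp_m)$ and $\mathbf y_a=\sigma(\mathbf r_a\bq)$. Let $\psi$ be an assignment into $M_n(\R)$, and apply Lemma~\ref{lem:dich} to this factorization of $\bp$.

\textbf{Case 1:} $\psi(\bp)=GH$ as in (i). Define an assignment into $M_{n-1}(\T)$ by $\chi(a)=H\psi(\mathbf y_a)G$. Writing $\zeta(\bw)=\bp\,\mathbf y$, we obtain
\[
\psi\zeta(\bu\bw)=G\,\chi(\bu)\,H\psi(\mathbf y)=G\,\chi(\bv)\,H\psi(\mathbf y)=\psi\zeta(\bv\bw).
\]

\textbf{Case 2:} (ii) holds for $\sigma(\bp_i)$. Every active letter $b$ occurs in $\bp_i$, so $\psi(\sigma(b))=\psi_{n-1}(\sigma(b))$. By the choice of $\sigma$, this matrix is the same for all active $b$. At each position, two words $\tau(a)$ and $\tau(a')$ have either the same letter or two active letters. Hence $\psi\zeta(a)$ does not depend on $a$. Since $|\bu|=|\bv|$, we again get $\psi\zeta(\bu\bw)=\psi\zeta(\bv\bw)$.
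\end{proof}

\begin{thm}\label{thm:id}
For all $n,k\ge1$ there is a $k$-admissible substitution $\sigma$ such that
\[
M_n(\T)\vDash\sigma(xy\,c_2\cdots c_n)\approx\sigma(yx\,c_2\cdots c_n),
\]
where $x,y,c_2,\dots,c_n$ are distinct letters.
\end{thm}

\begin{proof}
For $j=1,\dots,n$ we construct an admissible $\sigma_j$ on $\{x,y,c_2,\dots,c_n\}$ such that $M_j(\T)\vDash\sigma_j(xy\,c_2\cdots c_j)\approx\sigma_j(yx\,c_2\cdots c_j)$. As $M_1(\T)$ is commutative, any $k$-code serves as $\sigma_1$. For $j\ge2$, apply Proposition~\ref{prop:step} in dimension $j$ to the alphabet of the images of $\sigma_{j-1}$, to the identity already found for $M_{j-1}(\T)$, and to $\bw=\sigma_{j-1}(c_j)$. Then $\sigma_j=\zeta\sigma_{j-1}$ has the required property.
\end{proof}

This reproves the theorem of \cite{IMer} that $M_n(\T)$ satisfies a nontrivial identity. Our identities are much longer, but both of their sides are square-free.

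\section{Identities above the bicyclic monoid}

Let $\mathfrak B=\langle A,B\mid AB=1\rangle$. Each of its elements has a unique form $B^iA^j$ with $i,j\ge0$. The next two lemmas are known (compare \cite{Adj,Pas}); we include their short proofs.

\begin{lem}\label{lem:prefix}
Let $\lambda$ assign integers to letters, and extend it additively to words. If $\mathfrak B\vDash\bu\approx\bv$, then $\lambda(\bu)=\lambda(\bv)$. Moreover, $\lambda$ has the same minimum and the same maximum on the prefixes of $\bu$ as on those of $\bv$, the empty prefix included.
\end{lem}

\begin{proof}
Send $x$ to $A^{\lambda(x)}$ if $\lambda(x)\ge0$, and to $B^{-\lambda(x)}$ otherwise. A word $\bw$ is sent to $B^iA^j$, where $-i$ is the minimum of $\lambda$ on its prefixes and $j-i=\lambda(\bw)$. For the maximum, use $-\lambda$.
\end{proof}

In particular, every letter occurs equally often on the two sides of an identity of $\mathfrak B$.

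\begin{lem}\label{lem:zimin}
All Zimin words are isoterms for $\mathfrak B$.
\end{lem}

\begin{proof}
This is clear for $\bZ_1$. Let $\mathfrak B\vDash\bZ_m\approx\bv$ with $m>1$. Put $\lambda(z_1)=1$ and $\lambda(x)=-1$ for $x\ne z_1$. By Lemma~\ref{lem:prefix}, the word $\bv$ begins and ends with $z_1$, and $z_1$ alternates in it with the other letters. Since $\mathfrak B$ is a monoid, we may delete $z_1$ from the identity and apply induction.
\end{proof}

For $\bw\in\{a,b\}^+$ let $\bw^{[N]}$ be its image under $a\mapsto x_1\cdots x_N$, $b\mapsto x_N\cdots x_1$. The main theorem of \cite{CHLS} states that a monoid is nonfinitely based if its variety contains $\mathfrak B$ and it satisfies $(abaab)^{[N]}\approx(abbab)^{[N]}$ for all $N$. Since $abaab\approx abbab$ fails in $\mathfrak B$, this is a special case of the following theorem.

\begin{thm}\label{thm:bic}
Let $S$ be a semigroup with $\mathfrak B\in\var S$. Suppose that for infinitely many $N$ there are $\bw_1,\bw_2\in\{a,b\}^+$, possibly depending on $N$, such that $S\vDash\bw_1^{[N]}\approx\bw_2^{[N]}$ and $\mathfrak B\nvDash\bw_1\approx\bw_2$. Then $S$ has infinite axiomatic rank.
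\end{thm}

\begin{proof}
Fix $k$ and take such an $N\ge4k+2$. It suffices to prove the following: if an elementary step using an identity of $\mathfrak B$ in at most $k$ variables turns $\bw^{[N]}$ into $\mathbf t$, then $\mathbf t=\mathbf y^{[N]}$ for some $\mathbf y$ with $\mathfrak B\vDash\bw\approx\mathbf y$.

For a word $\bp$ over $\{x_1,\dots,x_N\}$, let $v(\bp)\in\mathbb Z^{N-1}$ have the coordinates $\occ(x_i,\bp)-\occ(x_{i+1},\bp)$. Appending $x_i$ adds $e_i-e_{i-1}$ to this vector, where $e_1,\dots,e_{N-1}$ are the unit vectors and $e_0=e_N=0$. Every prefix of $\bw^{[N]}$ has $\|v\|_1\le1$. Apply Lemma~\ref{lem:prefix} to all signed sums of the coordinates. It shows that every prefix of $\mathbf t$ has $\|v\|_1\le1$ and that $v(\mathbf t)=0$. Under this restriction, a prefix with $v=0$ can be followed only by $x_1$ or $x_N$, a prefix with $v=e_i\ne0$ only by $x_{i+1}$, and a prefix with $v=-e_i\ne0$ only by $x_i$. Hence $\mathbf t=\mathbf y^{[N]}$ for some $\mathbf y$.

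Write $\bw^{[N]}=\bp\,\theta(\bu)\,\bq$ and $\mathbf t=\bp\,\theta(\bv)\,\bq$, where $\mathfrak B\vDash\bu\approx\bv$ and the set $\con(\bu)=\con(\bv)$ has at most $k$ elements. Since $N\ge4k+2$, there is $j$ such that neither $x_j$ nor $x_{j+1}$ begins or ends any $\theta(x)$ with $x\in\con(\bu)$. For any word, let $\delta$ list from left to right its occurrences of $x_jx_{j+1}$ and $x_{j+1}x_j$, writing $a$ for the former and $b$ for the latter. No such occurrence crosses an end of a factor $\theta(x)$. Therefore
\[
\bw=\delta(\bp)\,\xi(\bu)\,\delta(\bq),\qquad\mathbf y=\delta(\bp)\,\xi(\bv)\,\delta(\bq),
\]
where $\xi$ is the homomorphism of free monoids given by $\xi(x)=\delta(\theta(x))$. As $\mathfrak B$ is a monoid, it satisfies $\bw\approx\mathbf y$.
\end{proof}

\section{The monoids $M_n(\T)$ and $U_n(\T)$ are nonfinitely based for all $n\ge2$}

Recall that $\mathbf T_n=\var M_n(\T)$.

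\begin{thm}\label{thm:main}
Let $n\ge1$ and let $\mathbf W$ be a locally finite semigroup variety. If all Zimin words are isoterms for a semigroup $S\in\var(\mathbf T_n\malcev\mathbf W)$, then $S$ has infinite axiomatic rank. In particular, $S$ is nonfinitely based.
\end{thm}

\begin{proof}
We check condition (ii) of Theorem~\ref{thm:suff}. Fix $k$, and let $\bu\approx\bv$ be the identity of $M_n(\T)$ given by Theorem~\ref{thm:id}. Let $\eta$ be the natural map from $\A_0^+$ onto the free semigroup $K$ of $\mathbf W$ on $\A_0$. Since $K$ is finite, there is $e$ such that all $e$-th powers in $K$ are idempotent. Lemma~\ref{lem:pig} provides a $k$-admissible $\varepsilon\colon\con(\bu)\to\A_0^+$ such that $\eta\varepsilon$ sends all letters to one and the same idempotent.

Let $S'\in\mathbf T_n\malcev\mathbf W$, and let $\gamma$ be a homomorphism witnessing this. For any assignment $\psi\colon\A_0^+\to S'$, the homomorphism $\gamma\psi$ factors through $\eta$. So all the elements $\psi\varepsilon(a)$ lie in the preimage under $\gamma$ of a single idempotent. This preimage belongs to $\mathbf T_n$, whence $\psi\varepsilon(\bu)=\psi\varepsilon(\bv)$.

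Thus $\varepsilon(\bu)\approx\varepsilon(\bv)$ holds in $\mathbf T_n\malcev\mathbf W$, and so in $S$. It has the form required in Theorem~\ref{thm:suff}(ii), since a composition of $k$-admissible substitutions is $k$-admissible.
\end{proof}

Zimin words are isoterms for $\mathfrak B$ by Lemma~\ref{lem:zimin}, and for the six-element Brandt monoid $B_2^1$ by \cite{Sap}. Hence we have the following.

\begin{cor}\label{cor:int}
A semigroup $S\in\mathbf T_n$ has infinite axiomatic rank whenever $\var S$ contains $\mathfrak B$ or $B_2^1$.
\end{cor}

\begin{cor}\label{cor:mat}
For every $n\ge2$, the monoids $M_n(\T)$, $U_n(\T)$, $M_n(\overline{\mathbb Z})$ and $U_n(\overline{\mathbb Z})$, and the plactic and grammic monoids of rank $n$, have infinite axiomatic rank. For $n=1$ they are finitely based.
\end{cor}

\begin{proof}
The semigroup $\mathfrak B$ embeds in $U_2(\overline{\mathbb Z})$ \cite{IM}, which embeds in each of the four matrix monoids. By \cite{JK}, the plactic monoid of rank $n$ embeds in $U_m(\T)$ for some $m$, and each of its identities holds in $U_n(\T)$. By \cite{JM}, the grammic monoid of rank $n$ has the same identities as $U_n(\T)$. So Corollary~\ref{cor:int} applies in every case. For $n=1$, all these monoids generate $\mathbf{Com}$.
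\end{proof}

The identities of an involution semigroup involve words in letters $x$ and $x^*$. A word without stars is called \emph{plain}. It is an \emph{involutory isoterm} if it forms no nontrivial identity with any word, plain or not.

\begin{cor}\label{cor:inv}
Let $(S,{}^*)$ be an involution semigroup with $S\in\var(\mathbf T_n\malcev\mathbf W)$, where $\mathbf W$ is locally finite. If all Zimin words are involutory isoterms for $(S,{}^*)$, then it has infinite axiomatic rank. For every $n\ge2$ this applies to $M_n(\T)$ with transposition, and to $U_n(\T)$ with reflection in the secondary diagonal.
\end{cor}

\begin{proof}
For each $k$, the proof of Theorem~\ref{thm:main} gives a plain $k$-rigid word $\bw$ that is not an isoterm for $S$. Let $\bu\approx\bv$ be an identity of $(S,{}^*)$ in at most $k$ variables. Let $\theta$ be a substitution commuting with $^*$ such that $\theta(\bu)$ is a factor of $\bw$. No variable occurs in $\bu$ both with and without a star. After interchanging $x$ and $x^*$ where necessary, we may assume that $\bu$ is plain. Then $\bu$ is unavoidable, so $\varphi(\bu)$ is a factor of a Zimin word for some $\varphi$ that sends all variables to plain words. By hypothesis $\varphi(\bv)=\varphi(\bu)$. Hence $\bv$ is plain, $\con(\bv)\subseteq\con(\bu)$ and $\bu\rhd\bv$. Rigidity gives $\theta(\bv)=\theta(\bu)$, so these identities cannot change $\bw$.

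For the two examples, Lemma~\ref{lem:zimin} reduces the task to showing that a plain word forms no identity with a word containing a star. For transposition, send every variable to the matrix with $0$ on and above the diagonal and $-\infty$ below it. The $(n,1)$ entry of the value of a word is then $-\infty$ exactly when the word is plain. For the reflection, use the diagonal matrix with diagonal $(1,0,\dots,0)$. The $(n,n)$ entry of the value then counts the starred letters.
\end{proof}

\begin{rem}
The assumption $S\in\var(\mathbf T_n\malcev\mathbf W)$ cannot be weakened to the existence of a nontrivial identity. Indeed, Adjan's identity defines a finitely based variety that contains $\mathfrak B$.

For finite semigroups, the condition on Zimin words is exact in the following sense. If it fails for a finite semigroup $S$, then $S$ lies in a finitely based locally finite variety \cite{Sap}. Hence a finite semigroup $S$ lies in no finitely based subvariety of any $\var(\mathbf T_n\malcev\mathbf W)$ with $\mathbf W$ locally finite if and only if all Zimin words are isoterms for $S$.

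We do not classify all finitely based semigroups of tropical matrices. Every finite semigroup embeds in some $M_n(\T)$, so such a classification would include the finite basis problem for finite semigroups.
\end{rem}

\end{document}
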